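\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{protocol}{Protocol}
\newtheorem*{openquestion}{Open Question}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Linear Swap Regret under Bandit Feedback:\\ Optimal Rates and Convergence to Linear Correlated Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax linear swap regret under bandit feedback. Over $d$-dimensional action sets it is $\tilde\Theta(d^{3/2}\sqrt T)$ once $T\ge \mathrm{poly}(d)$, a factor $\sqrt d$ above the full-information rate. For polynomial deviations of any fixed degree $q$ it is $\tilde\Theta(d^{1+q/2}\sqrt T)$. The upper bounds hold with high probability against adaptive adversaries. Our algorithm attains them in polynomial time for paths in acyclic networks and for extensive-form strategies, with $d$ the number of edges or sequences. For any action set with a linear optimization oracle it runs in polynomial time and loses a further factor $\sqrt d$. Consequently, agents who observe only their own costs can reach a linear correlated equilibrium at rate $\tilde O(\mathrm{poly}(d)/\sqrt T)$.
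\end{abstract}

\section{Introduction}

In routing games and extensive-form games, an agent has exponentially many actions, but each action is a vector of moderate dimension $d$ and her cost is linear in it. The quality of her play is measured by \emph{$\Phi$-regret}: the cost she would have saved by passing all her actions through the best map $\phi$ in a class $\Phi$ \cite{GGM08}. Constant maps give external regret and arbitrary maps give swap regret. Swap regret is too demanding here, since no bound of the form $\mathrm{poly}(d)\,T^{1-c}$ is possible \cite{DFGSZ24}.

Attention has therefore turned to \emph{linear swap regret}, where $\Phi$ consists of the affine maps that send the convex hull of the actions into itself. Efficient $\sqrt T$ algorithms were found for extensive-form games \cite{FP23}, then for convex sets \cite{DFFPS25}, and also for low-degree polynomial deviations \cite{ZAFS24,ZAT25}. The optimal linear swap regret is now known to be of order $d\sqrt T$ \cite{AFFLS26}.

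All these algorithms observe the whole cost vector. An agent who sees only the cost of the action she played has \emph{bandit feedback}. In that model $\sqrt T$ bounds are known for external regret \cite{DHK07}, for trigger deviations in game trees \cite{BJMSY22}, and for swap regret at a price polynomial in the number of actions \cite{BM07,Ito20}. To our knowledge the following question has remained open.

\begin{openquestion}
\emph{Under bandit feedback,}
\begin{enumerate}
\item \emph{is there a polynomial-time algorithm with linear swap regret $\tilde O(\mathrm{poly}(d)\sqrt T)$, and}
\item \emph{what is the optimal dependence on $d$?}
\end{enumerate}
\end{openquestion}

\textbf{Our Contribution.} We answer both parts with one algorithm, \emph{Bandit Newton Step with Certified Exploration} (BNS-CE), and a lower bound.
\begin{itemize}
\item \textbf{\emph{Optimal regret}}: On every action set, BNS-CE has linear swap regret $\tilde O(d^{3/2}\sqrt T)$ with high probability. On the paths of a chain network, every algorithm suffers $\Omega(d^{3/2}\sqrt T)$. Both bounds extend to degree-$q$ deviations, with $d^{1+q/2}$ in place of $d^{3/2}$.
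\item \textbf{\emph{Polynomial running time}}: For acyclic networks with $m$ edges and game trees with $m$ sequences, regret $\tilde O(m^{3/2}\sqrt T)$ is achieved in polynomial time. With only a linear optimization oracle, regret $\tilde O(d^2\sqrt T)$ is achieved in polynomial time.
\item \textbf{\emph{Convergence to equilibrium}}: In these two settings, agents running BNS-CE reach an $\epsilon$-approximate linear correlated equilibrium in $\tilde O(m^3/\epsilon^2)$ and $\tilde O(d^4/\epsilon^2)$ rounds respectively.
\end{itemize}

\begin{remark}[What remains open]
The minimax rate is a worst case over action sets, and our lower bound needs $T\ge\mathrm{poly}(d)$. We do not know whether polynomial-time algorithms can avoid the extra $\sqrt d$ in the oracle model. The time per round is polynomial in $T$ as well as $d$, and we have not optimized it.
\end{remark}

\begin{table}[t]
\centering
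\caption{Guarantees beyond external regret for an action set $\A$ of dimension $d$. Here $m$ counts edges or sequences. Logarithms are omitted, as is the dependence on the tree depth in \cite{BJMSY22}.}
\resizebox{\textwidth}{!}{\begin{tabular}{lllll}
\toprule
\textbf{Method}&\textbf{Feedback}&\textbf{Deviations}&\textbf{Regret}&\textbf{Running time}\\\midrule
\cite{AFFLS26}&Full&Linear&$d\sqrt T$&Polynomial\\
\cite{BM07,Ito20}&Bandit&All&$\mathrm{poly}(|\A|)\sqrt T$&$\mathrm{poly}(|\A|)$\\
\cite{KPMP26}&Bandit&All&$T^{1-o(1)}$&Polynomial on structured sets\\
\cite{BJMSY22}&Trajectory&Triggers&$\sqrt{mT}$&Polynomial on trees\\\midrule
BNS-CE&Bandit&Linear&$d^{3/2}\sqrt T$&Polynomial if $\A$ is listed\\
BNS-CE&Bandit&Linear&$m^{3/2}\sqrt T$&Polynomial on networks and trees\\
BNS-CE&Bandit&Linear&$d^{2}\sqrt T$&Polynomial with an oracle\\
Our lower bound&Bandit&Linear&$d^{3/2}\sqrt T$, with $m=\Theta(d)$&Unrestricted\\\bottomrule
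\end{tabular}}
\end{table}

\textbf{Our Techniques and Related Work.} We start from the scheme that Panageas, Skoulakis, Viano, Wang and Cevher \cite{PSVWC23} devised for congestion games. They take projected gradient steps on a fractional point, confine it to a \emph{bounded-away polytope}, and play a \emph{Carath\'eodory decomposition} of it. We use the homothetic form of that polytope from \cite{DPSVC24}. The scheme suits our problem because it needs no barrier on the set being learned. For us this is the set of valid deviations, and membership in it is hard to test \cite{DFFPS25}.

Distance from the boundary alone gives only a worst-case bound on the variance of the cost estimate, which does not yield $\sqrt T$ regret. We show that the decomposition can be chosen to carry a \emph{certificate}: a linear function that bounds the variance at every action and is small at the current point. Staying away from the boundary keeps this function bounded. We subtract it from the cost estimate and take an Online Newton Step \cite{HAK07}. The regret of that step has a second-order term that depends on the comparator, as exploited in \cite{EK16}. The certificate cancels this term and the estimation error together.

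Subtracting a variance bonus goes back to \cite{ACFS02,BDHKRT08}. Linear bonuses were proposed by Abernethy and Rakhlin \cite{AR09}, who built them for the simplex and the ball. We build them for every action set, by a mean-constrained variant of the optimal design iteration \cite{KW60,Wynn70}.

Two further ingredients come from the full-information literature. We replace fixed points by a randomly stopped orbit, using the telescoping argument of \cite{ZAFS24}. We require a deviation to be valid only at points we meet, in the spirit of the semi-separation of \cite{DFFPS25,ZAT25}. To make these work with bandit feedback, we play the last point of the orbit and update the deviation at the point \emph{before} it. The played action is then a sample from the very distribution being trained.

\textbf{Further Related Work.} High-probability external regret for linear bandits is studied in \cite{BDHKRT08,LLWZ20,ZL22}, and for acyclic networks in \cite{MFJRF25}. Swap regret over large action sets, at rates that decay slowly in $T$, is treated in \cite{DDFG24,PR24} with full information and in \cite{KPMP26} with bandit feedback. Faster rates for linear swap regret in self-play appear in \cite{PM26}.

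\section{Preliminaries and Our Results}\label{s:prelim}

\subsection{Action Sets}

Let $\A\subset\R^d$ be compact and let $\X=\mathrm{conv}(\A)$. Unmarked norms are Euclidean, and $\|v\|_H^2=v^\top Hv$. A \emph{linear optimization oracle} returns a maximizer over $\A$ of a given linear function. Running times count oracle calls and real arithmetic operations, including square roots.

We assume that $\A$ is in \emph{standard position}:
\begin{equation}\label{e:std}
\mathbf e_1,\dots,\mathbf e_d\in\A,\qquad \ip{\mathbf 1}{a}=1\ \text{ and }\ \|a\|_\infty\le2\quad\text{for all }a\in\A .
\end{equation}
This loses no generality. Append a constant coordinate to the actions and restrict to their span. With polynomially many oracle calls, one can find a basis of this span consisting of actions, in which every action has coefficients in $[-2,2]$ \cite{AK04}. In that basis \eqref{e:std} holds, and $d$ is the affine dimension plus one. Affine functions on $\X$ are now linear, and $\X$ has diameter at most $4\sqrt d$.

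Our main examples have the following form.

\begin{definition}\label{d:graph}
A \emph{decision graph} is an ordered set of decision points, at least one of which is marked as a root. Each point $v$ has its own nonempty set $E_v$ of choices, with $m$ choices in total. Each choice $e$ has a set $\mathrm{ch}(e)$ of later points. An action is built by activating the roots and then, at each active point in order, picking one choice $e$ and activating $\mathrm{ch}(e)$. It is recorded as an incidence vector in $\{0,1\}^m$. We require that no point can be activated twice and that each choice occurs in some action.
\end{definition}

The source--sink paths of an acyclic network form a decision graph. So do the sequence-form pure strategies of a player with perfect recall. Here $d\le m$, and dynamic programming implements the oracle.

\subsection{Deviations}

\begin{definition}\label{d:family}
A class $\Phi$ of maps $\A\to\X$ is a \emph{$(k,R)$-family}, where $R\ge1$, if $\Phi=\{a\mapsto\Psi(a)\theta:\theta\in\Theta\}$. Here $\Theta$ is a nonempty subset of the unit ball of $\R^k$, and each $\Psi(a)\in\R^{d\times k}$ has operator norm at most $R$.
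\end{definition}

The learner can evaluate $\Psi$ and needs no access to $\Theta$. Let $\Phi_q$ be the class of polynomial maps of degree at most $q$ that send $\X$ into $\X$. Linear deviations are the case $q=1$.

\begin{lemma}\label{l:poly}
$\Phi_q$ is a $(k,R)$-family with $k=d^{q+1}$ and $R=2\cdot12^q\,d^{\,q+1/2}$.
\end{lemma}

\subsection{Bandit Learning Dynamics}

A cost vector $\ell$ is \emph{admissible} if $|\ip{\ell}{a}|\le1$ for all $a\in\A$. By \eqref{e:std}, it then satisfies $\|\ell\|\le\sqrt d$.

\begin{protocol}\label{p:bandit}
In each round $t=1,\dots,T$:
\begin{enumerate}
\item The adversary, who knows all previous rounds, picks an admissible $\ell^t$.
\item The learner, using fresh randomness and without seeing $\ell^t$, picks $a^t\in\A$.
\item The learner observes a number $c^t\in[-1,1]$ whose mean, given everything so far, is $\ip{\ell^t}{a^t}$.
\end{enumerate}
\end{protocol}

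The noiseless case is $c^t=\ip{\ell^t}{a^t}$.

\begin{definition}
The \emph{$\Phi$-regret} is $\Reg_\Phi(T)=\sup_{\phi\in\Phi}\sum_{t=1}^T\ip{\ell^t}{a^t-\phi(a^t)}$. \emph{Linear swap regret} is $\Reg_{\Phi_1}(T)$.
\end{definition}

Taking $\A=\X$ gives the convex setting of \cite{DFFPS25,AFFLS26}.

\medskip
\noindent\textbf{Main Result.} \emph{For each fixed $q\ge1$ and $T\ge\mathrm{poly}(d)$, the minimax $\Phi_q$-regret under bandit feedback is $\tilde\Theta(d^{1+q/2}\sqrt T)$. In polynomial time one can achieve $\tilde O(m^{1+q/2}\sqrt T)$ on decision graphs, and $\tilde O(d^{(3+q)/2}\sqrt T)$ with a linear optimization oracle.}
\medskip

Section~\ref{s:alg} gives the algorithm and the formal statements. Sections~\ref{s:upper} and~\ref{s:lower} derive the upper and lower bounds from a few lemmas. All lemmas are proved in the appendix.

\section{Bandit Newton Step with Certified Exploration}\label{s:alg}

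\subsection{Exploring via Certified Decompositions}

Fix a center $x^\circ\in\X$ and a parameter $\mu\in(0,1/2]$. The \emph{bounded-away set} is
\[\X^\mu=(1-\mu)\X+\mu x^\circ .\]
For a distribution $\pi$ on $\A$, write $\bar\pi=\E_{\pi}[a]$ and $M_\pi=\E_{\pi}[aa^\top]$. If the learner plays $a\sim\pi$ and observes $c$, then $cM_\pi^{-1}a$ is an unbiased estimate of $\ell$. Its second moment in direction $y$ is at most $y^\top M_\pi^{-1}y$.

\begin{definition}\label{d:cert}
Let $\kappa\ge1$. A \emph{$\kappa$-certified decomposition} of $x\in\X^\mu$ consists of a finitely supported distribution $\pi$ on $\A$, with $M_\pi$ invertible, and a vector $b\in\R^d$ such that
\begin{itemize}
\item[(C1)] $|\ip{\ell}{\bar\pi-x}|\le3\mu$ for every admissible $\ell$;
\item[(C2)] $y^\top M_\pi^{-1}y\le\min\{\ip{b}{y},\,\kappa/\mu\}$ for every $y\in\X$;
\item[(C3)] $\ip{b}{x}\le\kappa$, and $\ip{b}{y}\le(\kappa/\mu)^2$ for every $y\in\X$.
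\end{itemize}
\end{definition}

\begin{lemma}\label{l:cert}
Let $x^\circ=\mathbf 1/d$.
\begin{enumerate}
\item Every $x\in\X^\mu$ has a $6d$-certified decomposition. If $\A$ is given as a list, one can be computed in time $\mathrm{poly}(|\A|,d,1/\mu)$.
\item With a linear optimization oracle, a $24d^2$-certified decomposition can be computed in time $\mathrm{poly}(d,1/\mu)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:graph}
For a decision graph, one can compute in time $\mathrm{poly}(m)$ a center $x^\circ$ and, for any $x\in\X^\mu$, a sampler, the matrix $M_\pi$ and the vector $b$ of a $3m$-certified decomposition of $x$.
\end{lemma}

We also need to make a candidate deviation valid at a given action $z$. The $H$-norm projection onto $\{\theta:\Psi(z)\theta\in\X\}$ would do this. The following substitute, modelled on \cite{GK22}, uses only the oracle.

\begin{lemma}\label{l:proj}
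Let $\tilde\theta\in\R^k$, $H\succeq I$, $z\in\A$ and $\varepsilon\in(0,1]$. A procedure $\mathrm{Project}_\varepsilon(\tilde\theta,H,z)$ returns $\theta\in\R^k$ and $y\in\X$ with
\[\|\Psi(z)\theta-y\|\le\varepsilon\qquad\text{and}\qquad\|\theta-\theta^\star\|_H\le\|\tilde\theta-\theta^\star\|_H\quad\text{for all }\theta^\star\in\Theta .\]
Its running time is polynomial in $d,k,R,1/\varepsilon$ and $\inf_{\theta^\star\in\Theta}\|\tilde\theta-\theta^\star\|_H$.
\end{lemma}

\subsection{The Algorithm and Its Guarantees}

Given $\kappa$ and a failure probability $\delta\in(0,1)$, set
\begin{equation}\label{e:par}
L=k\ln(3dRT)+\ln\frac2\delta,\quad \eta=\sqrt{\frac{L}{40\kappa T}},\quad \mu=8\eta\kappa,\quad N=\lceil\sqrt T\rceil,\quad\varepsilon=\frac1{T\sqrt d}.
\end{equation}
We assume $T\ge7\kappa L$, so that $\mu\le1/2$. For smaller $T$ the learner may play arbitrarily, because the bound below then exceeds $2T$.

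\begin{algorithm}[h]
\caption{Bandit Newton Step with Certified Exploration}\label{a:main}
\begin{algorithmic}[1]
\STATE $\tilde\theta^1\leftarrow0$ and $H_0\leftarrow I$.
\FOR{$t=1,\dots,T$}
\STATE Draw $J$ uniformly from $\{1,\dots,N\}$ and set $z_0\leftarrow\mathbf e_1$.
\FOR{$j=1,\dots,J$}
\STATE $(\theta,y)\leftarrow\mathrm{Project}_\varepsilon(\tilde\theta^t,H_{t-1},z_{j-1})$.
\STATE $(\pi,b)\leftarrow$ a $\kappa$-certified decomposition of $x=(1-\mu)y+\mu x^\circ$.
\STATE Draw $z_j\sim\pi$.
\ENDFOR
\STATE Let $\theta^t,y^t,x^t,\pi^t,b^t$ be the last values of $\theta,y,x,\pi,b$, and let $z^t\leftarrow z_{J-1}$.
\STATE Play $a^t\leftarrow z_J$, observe $c^t$, and set $\hat\ell^t\leftarrow c^tM_{\pi^t}^{-1}a^t$.
\STATE $h^t\leftarrow\eta\hat\ell^t-10\eta^2b^t$ and $g^t\leftarrow\Psi(z^t)^\top h^t$.
\STATE $H_t\leftarrow H_{t-1}+g^t(g^t)^\top$ and $\tilde\theta^{t+1}\leftarrow\theta^t-H_t^{-1}g^t$.
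\ENDFOR
\end{algorithmic}
\end{algorithm}

Steps 4--8 are an internal simulation. Only one action is played in each round.

\begin{theorem}\label{t:upper}
Let $\Phi$ be a $(k,R)$-family. Against any adversary in Protocol~\ref{p:bandit}, with probability at least $1-\delta$, Algorithm~\ref{a:main} satisfies
\[\Reg_\Phi(T)\le35\sqrt{\kappa T\big(k\ln(3dRT)+\ln(2/\delta)\big)} .\]
Each round uses at most $\lceil\sqrt T\rceil$ decompositions, as many evaluations of $\Psi$, and $\mathrm{poly}(d,k,R,T)$ further time.
\end{theorem}

Substituting Lemmas~\ref{l:poly}--\ref{l:graph} gives the following rates.

\begin{corollary}\label{c:rates}
Fix $q\ge1$. With probability at least $1-\delta$, the $\Phi_q$-regret of Algorithm~\ref{a:main} is
\begin{enumerate}
\item $O_q\big(d^{1+q/2}\sqrt{T\ln(2dT/\delta)}\big)$ for every action set;
\item $O_q\big(m^{1+q/2}\sqrt{T\ln(2mT/\delta)}\big)$, in polynomial time, for decision graphs;
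\item $O_q\big(d^{(3+q)/2}\sqrt{T\ln(2dT/\delta)}\big)$, in polynomial time, with a linear optimization oracle.
\end{enumerate}
\end{corollary}

The first two bounds are tight up to the logarithm.

\begin{theorem}\label{t:lower}
Fix $q\ge1$. For every $n\ge2$ there are an acyclic network with $m=q(n+1)+2n$ edges and $d=(q+1)n+1$, and a threshold $T_0=n^{O_q(1)}$, with the following property. For every $T\ge T_0$ and every learner, some fixed sequence of admissible costs with noiseless feedback forces
\[\E\,\Reg_{\Phi_q}(T)\ge\frac{n^{1+q/2}\sqrt T}{150}.\]
This holds even if the learner may play any point of $\X$. For $q=1$ one can take $T_0=O(n^5)$.
\end{theorem}

Now consider a game in which each agent's cost $C_i(a_i,a_{-i})\in[-1,1]$ is linear in $a_i$. After rescaling, this covers extensive-form games, where chance moves act as noise. It also covers congestion games, by pricing each resource at the load of the other agents plus one. A distribution over action profiles is an \emph{$\epsilon$-approximate linear correlated equilibrium} if
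\[\E\big[C_i(a_i,a_{-i})-C_i(\phi(a_i),a_{-i})\big]\le\epsilon\]
for every agent $i$ and every linear deviation $\phi$ of hers.

\begin{corollary}
Suppose all agents run Algorithm~\ref{a:main} for $\Phi_1$ with independent randomness, dividing $\delta$ equally among them. With probability at least $1-\delta$, the empirical distribution of play is an $\epsilon$-approximate linear correlated equilibrium for a horizon of $\tilde O(m^3/\epsilon^2)$ on decision graphs, and of $\tilde O(d^4/\epsilon^2)$ with linear optimization oracles.
\end{corollary}

\begin{proof}
For agent $i$, the other agents form an adversary as in Protocol~\ref{p:bandit}. Her largest gain from deviating under the empirical distribution is $\Reg_{\Phi_1}(T)/T$. Apply Corollary~\ref{c:rates} and a union bound.
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}\label{s:upper}

Fix $\theta^\star\in\Theta$ and write $\phi(a)=\Psi(a)\theta^\star$. We split the gain of $\phi$ into three terms:
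\[
\sum_{t=1}^T\ip{\ell^t}{a^t-\phi(a^t)}=
\underbrace{\sum_{t=1}^T\ip{\ell^t}{y^t-\phi(z^t)}}_{(\mathrm A)}+
\underbrace{\sum_{t=1}^T\ip{\ell^t}{a^t-y^t}}_{(\mathrm B)}+
\underbrace{\sum_{t=1}^T\ip{\ell^t}{\phi(z^t)-\phi(a^t)}}_{(\mathrm C)} .
\]
Let $\mathcal F_t$ be the $\sigma$-field generated by the first $t-1$ rounds and $\ell^t$. Let $\mathcal G_t$ also contain the variables $J,z_0,\dots,z_{J-1}$ of round $t$. Then $z^t,\theta^t,y^t,x^t,\pi^t,b^t$ are $\mathcal G_t$-measurable, and $a^t$ has law $\pi^t$ given $\mathcal G_t$. Put
\[r_t=\ip{g^t}{\theta^t-\theta^\star}.\]

Term (A) needs two lemmas. The first is the deterministic guarantee of the Newton step.

\begin{lemma}\label{l:ons}
On every run, $\sum_{t=1}^T(r_t-r_t^2/2)\le L-\frac12$. Moreover $\|\tilde\theta^t-\theta^\star\|^2_{H_{t-1}}\le4t$ for all $t\le T$.
\end{lemma}

The second is where the certificate is used. Its right-hand side does not depend on $\phi$, however poorly the point $\phi(z^t)$ is explored.

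\begin{lemma}\label{l:mgf}
For every $t$,
\[\E\Big[\exp\big(\eta\ip{\ell^t}{y^t-\phi(z^t)}-r_t+r_t^2/2\big)\,\Big|\,\mathcal G_t\Big]\le\exp\Big(40\eta^2\kappa+\frac1{2T}\Big).\]
\end{lemma}

Multiply these exponentials over $t$, and apply the tower rule and Markov's inequality. With probability at least $1-\exp(-L)$,
\[\eta\cdot(\mathrm A)\le\sum_{t=1}^T(r_t-r_t^2/2)+40\eta^2\kappa T+\frac12+L .\]
By Lemma~\ref{l:ons}, this gives $(\mathrm A)\le2L/\eta+40\eta\kappa T$.

Term (B) is the price of staying away from the boundary. Term (C) is the price of updating the deviation at $z^t$ instead of $a^t$.

\begin{lemma}\label{l:orbit}
With probability at least $1-\exp(-L)$, we have $(\mathrm B)+(\mathrm C)\le5\mu T+2T/N+6\sqrt{TL}$.
\end{lemma}

It remains to make these bounds uniform in $\theta^\star$. The gain of $\phi$ is $RT\sqrt d$-Lipschitz in $\theta^\star$. The set $\Theta$ contains a $1/(RT\sqrt d)$-net of itself with at most $(1+2RT\sqrt d)^k\le(3dRT)^k$ points. Both bounds hold at all net points except with probability $2(3dRT)^k\exp(-L)=\delta$. In that case \eqref{e:par} gives
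\[\Reg_\Phi(T)\le\frac{2L}\eta+80\eta\kappa T+2\sqrt T+6\sqrt{TL}+1\le\big(4\sqrt{40}+9\big)\sqrt{\kappa TL}\le35\sqrt{\kappa TL}.\]
The running time follows from Lemma~\ref{l:proj} and the second part of Lemma~\ref{l:ons}. \qed

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

We force the learner to reveal the current phase through part of her action. A deviation can read that part and answer each phase optimally, while the learner faces a fresh bandit problem in each phase. Pairing a set of labels with a cube follows the full-information lower bound of \cite{AFFLS26}. Within a phase we use the cube instance of \cite{DHK07}.

\subsection{The instance}

The network is a chain of $q$ bundles of $n+1$ parallel edges, followed by $n$ bundles of two parallel edges. A path is a pair $(i,s)$, with a \emph{label} $i\in[n+1]^q$ and \emph{signs} $s\in\{\pm1\}^n$. Set
\[\gamma_q=\frac1{128},\qquad\gamma_{p-1}=\frac{\gamma_p^2}{n}\quad(2\le p\le q),\qquad T_0=q^2n^{3q+2}\gamma_1^{-4}.\]
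Assume for now that $T=n^q\tau\ge T_0$ with $\tau$ an integer. Divide time into phases of length $\tau$, indexed by $j\in[n]^q$ in lexicographic order.

Draw a uniform vector $\sigma^j\in\{\pm1\}^n$ for each phase. Draw an offset $\omega^t$ for each round, with density $\nu(w)=4\cos^2(2\pi w)$ on $[-\frac14,\frac14]$. All draws are independent. In round $t$ of phase $j$, the path $(i,s)$ costs
\[
\omega^t+\frac1q\sum_{p=1}^qf_p(i_p,j_p)+\Delta\ip{\sigma^j}{s},\qquad
\Delta=\frac1{51\sqrt\tau},\qquad
f_p(i_p,j_p)=\begin{cases}1/2&i_p<j_p,\\0&i_p=j_p,\\\gamma_p&i_p>j_p.\end{cases}
\]
This is a sum of edge costs, with $\omega^t$ placed on the first bundle. It is admissible because $n\Delta\le1/4$.

We describe deviations by their effect on paths. Each one extends to $x\in\X$ by averaging over the path distribution that has marginals $x$ and independent bundles. The extension maps $\X$ into $\X$. In each deviation we use, every output bundle depends on at most $q$ input bundles, so the extension lies in $\Phi_q$.

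If the learner plays a fractional point, let $(i^t,s^t)$ be a path sampled from the same distribution, for the analysis only. This does not change expected gains. If she plays a path, $(i^t,s^t)$ is that path.

\subsection{Forcing the labels and hiding the signs}

Let $\rho$ be the supremum of the learner's expected $\Phi_q$-regret over fixed admissible cost sequences. A deviation chosen as a function of the cost sequence has expected gain at most $\rho$. The same is true of its gain up to any fixed round, since the later costs could be replaced by zero without affecting earlier play.

\begin{lemma}\label{l:label}
If $\rho\le\gamma_1^2T/(qn^q)$, then the expected number of rounds whose label differs from the phase index is at most $T/8$.
\end{lemma}

\begin{lemma}\label{l:sign}
For every round $t$ of phase $j$, we have $\E\ip{\sigma^j}{s^t}\ge-n/4$.
\end{lemma}

If the hypothesis of Lemma~\ref{l:label} fails, then $T\ge T_0$ already gives $\rho\ge n^{1+q/2}\sqrt T$. Otherwise, consider the deviation that keeps the label $i$ and replaces the signs by $-\sigma^i$, or by $\mathbf 1$ if $i\notin[n]^q$. In round $t$ of phase $j$ it gains at least
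\[\Delta\ip{\sigma^j}{s^t}+\Delta n\big(1-2\cdot\mathbb I[i^t\ne j]\big).\]
The two lemmas yield
\[\rho\ge\Delta nT\Big(-\frac14+1-\frac28\Big)=\frac{n^{1+q/2}\sqrt T}{102}.\]
For general $T\ge T_0$, use the first $n^q\lfloor T/n^q\rfloor$ rounds and put zero costs afterwards. This number is at least $T/2$, and at least $T_0$ because $n^q$ divides $T_0$. Since $102\sqrt2<150$, some fixed sequence attains the stated bound. \qed

\section{Conclusion}

Bandit feedback raises the minimax linear swap regret from order $d\sqrt T$ to order $d^{3/2}\sqrt T$, up to logarithms. Each further degree of the deviations costs another factor $\sqrt d$. The upper bound combines bounded-away sets with decompositions that certify their own variance. Two questions remain: whether the optimal rate is attainable in polynomial time with only a linear optimization oracle, and whether the time per round can be made polylogarithmic in $T$.

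\appendix

\section{Proof for Section~\ref{s:prelim}}

\subsection{Proof of Lemma~\ref{l:poly}}

Let $\phi\in\Phi_q$. Multiplying its monomials by powers of $\ip{\mathbf 1}{a}$ makes it homogeneous of degree $q$ without changing it on $\X$. Hence $\phi(a)=Wa^{\otimes q}$, where $W\in\R^{d\times d^q}$ is symmetric in its $q$ input indices. By polarization, the column of $W$ indexed by $(i_1,\dots,i_q)$ equals
\[\frac1{q!}\sum_{\emptyset\ne S\subseteq[q]}(-1)^{q-|S|}\,|S|^q\,\phi\Big(\frac1{|S|}\sum_{p\in S}\mathbf e_{i_p}\Big).\]
The arguments of $\phi$ lie in $\X$, so its values lie in $[-2,2]^d$. Every entry of $W$ is therefore at most $2\cdot2^qq^q/q!\le2\cdot6^q$ in absolute value. Thus $\|W\|_F\le K:=2\cdot6^qd^{(q+1)/2}$.

Take $\theta=W/K$, read as a vector, and let $\Psi(a)$ be the linear map $\theta\mapsto K\theta a^{\otimes q}$. Its operator norm is $K\|a\|^q\le K(2\sqrt d)^q=R$. \qed

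\section{Proofs for Section~\ref{s:alg}}

\subsection{Proof of Lemma~\ref{l:cert}}

\emph{The iteration.} Fix $\Lambda\ge0$ and put $B=2d+16d\Lambda$. For a distribution $p$ on $\A$ with $M_p$ invertible, define a potential $F(p)$ and a vector $\beta_p$ by
\[F(p)=\ln\det M_p-\frac\Lambda2\|\bar p-x\|^2,\qquad \ip{\beta_p}{y}=2d+\Lambda\ip{\bar p-x}{y-\bar p}\quad(y\in\X).\]
Then $|\ip{\beta_p}{y}|\le B$ on $\X$. Call $a\in\A$ a \emph{violator} if $a^\top M_p^{-1}a\ge\ip{\beta_p}{a}$.

Start with $p$ uniform on $\mathbf e_1,\dots,\mathbf e_d$. Whenever a violator $a$ is found, mix the point mass at $a$ into $p$ with weight $\lambda=d/(4B^2)\le1/2$.

Write $w=\ip{\beta_p}{a}$. This step changes $\ln\det M_p$ by
\[d\ln(1-\lambda)+\ln\Big(1+\frac{\lambda}{1-\lambda}a^\top M_p^{-1}a\Big)\ge d\ln(1-\lambda)+\ln\big(1+\lambda\max\{w,0\}\big)\ge-d\lambda-d\lambda^2+\lambda w-\lambda^2B^2 .\]
It increases $\frac\Lambda2\|\bar p-x\|^2$ by at most $\lambda(w-2d)+8d\Lambda\lambda^2$. So $F$ increases by at least $d\lambda-2\lambda^2B^2=d^2/(8B^2)$.

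Initially $F\ge-d\ln d-8d\Lambda$. We always have $F\le d\ln4$, because $\mathrm{tr}\,M_p\le4d$. The iteration therefore ends within $\mathrm{poly}(d,\Lambda)$ steps.

\emph{Searching for violators.} We give two searches. Each one either finds a violator or guarantees
\begin{equation}\label{e:stop}
\ip{\beta_p}{a}>0\quad\text{and}\quad a^\top M_p^{-1}a\le\alpha\big(\ip{\beta_p}{a}+1\big)\qquad\text{for all }a\in\A .
\end{equation}
Exhaustive search achieves $\alpha=1$.

With the oracle, factor $M_p^{-1}=\sum_{i=1}^du_iu_i^\top$. For each $i$ and each $s\in\{0,\pm1,\pm2,\pm4,\dots,\pm2^{\lceil\log_2B\rceil}\}$, maximize $2s\ip{u_i}{a}-\ip{\beta_p}{a}$ over $\A$. If some maximum is at least $s^2$, the maximizer is a violator, since
\[a^\top M_p^{-1}a\ge\ip{u_i}{a}^2\ge2s\ip{u_i}{a}-s^2\ge\ip{\beta_p}{a}.\]
Otherwise, fix any $a\in\A$. The case $s=0$ gives $\ip{\beta_p}{a}>0$. Let $s\ge1$ be the least power of two with $s^2\ge\ip{\beta_p}{a}$. The cases $\pm s$ give $2s|\ip{u_i}{a}|<2s^2$, and so
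\[\ip{u_i}{a}^2<s^2\le\max\{1,4\ip{\beta_p}{a}\}.\]
Summing over $i$ proves \eqref{e:stop} with $\alpha=4d$.

By convexity, \eqref{e:stop} extends from $\A$ to $\X$.

\emph{The decomposition.} Run the iteration with $\Lambda=0$ to get $p_0$. It satisfies $y^\top M_{p_0}^{-1}y\le3\alpha d$ on $\X$. Run it again with $\Lambda=2d^2/\mu^2$ to get $p$. Output
\[\pi=(1-\mu)p+\mu p_0,\qquad b=2\alpha(\beta_p+\mathbf 1),\qquad\kappa=6\alpha d .\]

We have $0<\ip{\beta_p}{x}=2d-\Lambda\|\bar p-x\|^2$, so $\|\bar p-x\|\le\mu/\sqrt d$. For admissible $\ell$, it follows that $|\ip{\ell}{\bar\pi-x}|\le\mu+2\mu$. This is (C1).

Condition (C2) follows from $M_\pi\succeq\frac12M_p$ and $M_\pi\succeq\mu M_{p_0}$.

For (C3), first $\ip{b}{x}\le2\alpha(2d+1)\le\kappa$. Next, $b$ is nonnegative on $\X$, and in particular its entries $\ip{b}{\mathbf e_i}$ are nonnegative. Since $x\in\X^\mu$,
\[\kappa\ge\ip{b}{x}\ge\mu\ip{b}{x^\circ}=\mu\|b\|_1/d .\]
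Hence $\ip{b}{y}\le2\|b\|_1\le2d\kappa/\mu\le(\kappa/\mu)^2$ on $\X$. \qed

\subsection{Proof of Lemma~\ref{l:graph}}

Conditions (C1)--(C3) do not depend on the basis of the span of $\X$, so we work with incidence vectors. Every $y\in\X$ satisfies
\begin{equation}\label{e:flow}
\sum_{e\in E_v}y_e=\mathbb I[v\text{ is a root}]+\sum_{e:\,v\in\mathrm{ch}(e)}y_e\qquad\text{for every point }v .
\end{equation}

\emph{The center.} Start from the average of $m$ actions that together use every choice, so that $x^\circ_e\ge1/m$ for all $e$. While some action has $\sum_ea_e/x_e^\circ>2m$, mix it into $x^\circ$ with weight $1/(4m)$. Each step multiplies $\prod_ex^\circ_e$ by at least
\[\Big(1-\frac1{4m}\Big)^m\Big(1+\frac1{4m}\sum_e\frac{a_e}{x^\circ_e}\Big)\ge\frac34\cdot\frac32=\frac98 .\]
The product never exceeds $1$. After $O(m\ln m)$ steps we therefore have $\sum_ey_e/x_e^\circ\le2m$ for all $y\in\X$.

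\emph{The decomposition.} Given $x\in\X^\mu$, let $\pi$ pick $e\in E_v$ at each active point $v$ with probability $P(e)=x_e/\sum_{e'\in E_v}x_{e'}$, independently. Induction along the order of the points, using \eqref{e:flow}, gives $\bar\pi=x$. This proves (C1).

Fix $u\in\R^m$. Going backwards through the points, define
\[Q(e)=u_e+\sum_{v'\in\mathrm{ch}(e)}V(v'),\qquad V(v)=\sum_{e\in E_v}P(e)Q(e),\qquad D(e)=Q(e)-V(v)\quad(e\in E_v).\]
Let $V_0$ be the sum of $V$ over the roots. By \eqref{e:flow},
\[\ip{u}{y}=V_0+\sum_ey_eD(e)\qquad\text{for all }y\in\X .\]
For $a\sim\pi$, the sums $\sum_{e\in E_v}a_eD(e)$ are martingale differences in the order of the points, and each has at most one nonzero term. Therefore
\[\E\ip{u}{a}^2=V_0^2+\sum_ex_eD(e)^2 .\]
This formula also computes $M_\pi$. By Cauchy--Schwarz and $y_e^2\le y_e$,
\[\ip{u}{y}^2\le\Big(1+\sum_e\frac{y_e}{x_e}\Big)\,\E\ip{u}{a}^2\qquad\text{for all }u\in\R^m,\ y\in\X .\]
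So $M_\pi$ is invertible on the span of $\X$, and $y^\top M_\pi^{-1}y\le\ip{b}{y}:=1+\sum_ey_e/x_e$.

Finally, $\ip{b}{x}=m+1$. Since $x\ge\mu x^\circ$ coordinatewise, $\ip{b}{y}\le1+2m/\mu\le3m/\mu$ on $\X$. This gives (C2) and (C3) with $\kappa=3m$. \qed

\subsection{Proof of Lemma~\ref{l:proj}}

Write $P=\Psi(z)$, and start from $\theta=\tilde\theta$ and $y=z$. While $v=P\theta-y$ has norm larger than $\varepsilon$, compute $a\in\arg\max_{a'\in\A}\ip{v}{a'}$ and take one of two steps.
\begin{enumerate}
\item If $\ip{v}{a-y}\ge\|v\|^2/2$, replace $y$ by $y+\lambda(a-y)$, where $\lambda=\varepsilon^2/(32d)$. This decreases $\|v\|^2$ by at least $\lambda\varepsilon^2-16d\lambda^2=\varepsilon^4/(64d)$.
\item Otherwise $\ip{v}{P\theta-a}>\|v\|^2/2$. Project $\theta$ in the $H$-norm onto the halfspace $\{\theta':\ip{v}{P\theta'-a}\le0\}$. This halfspace contains $\Theta$, because $P\Theta\subseteq\X$. Its distance from $\theta$ is at least $\varepsilon/(2R)$, because $H\succeq I$. So $\|\theta-\theta^\star\|_H^2$ decreases by at least $\varepsilon^2/(4R^2)$ for every $\theta^\star\in\Theta$.
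\end{enumerate}
For any $\theta^\star\in\Theta$, there are at most $4R^2\|\tilde\theta-\theta^\star\|_H^2/\varepsilon^2$ steps of the second kind. Throughout, $\|v\|\le R\|\tilde\theta-\theta^\star\|_H+4\sqrt d$, so every run of consecutive steps of the first kind has polynomial length. At termination both claimed properties hold. \qed

\section{Proofs for Section~\ref{s:upper}}

We first record some bounds. Recall that $\eta\kappa/\mu=1/8$. For every $y\in\X$, conditions (C2) and (C3) and Cauchy--Schwarz give
\begin{equation}\label{e:range}
\eta|\ip{\hat\ell^t}{y}|\le\eta\,|y^\top M_{\pi^t}^{-1}a^t|\le\frac18,\qquad 0\le\eta^2\ip{b^t}{y}\le\frac1{64}.
\end{equation}
Taking $y=\mathbf e_i$ shows that $\|h^t\|\le0.3\sqrt d$. In particular $\|g^t\|^2\le dR^2$.

Put $B_t^\star=\ip{b^t}{\phi(z^t)}$ and $B_t=\ip{b^t}{y^t}$. Then $r_t=\xi_t+u_t+\zeta_t$, where
\[\xi_t=\eta\ip{\hat\ell^t}{y^t-\phi(z^t)},\qquad u_t=10\eta^2(B^\star_t-B_t),\qquad\zeta_t=\ip{h^t}{\Psi(z^t)\theta^t-y^t}.\]
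By \eqref{e:range} and Lemma~\ref{l:proj},
\begin{equation}\label{e:small}
|\xi_t|\le\frac14,\qquad|u_t|\le\frac{10}{64},\qquad|\zeta_t|\le\frac{0.3}T,\qquad|r_t|\le1 .
\end{equation}

\subsection{Proof of Lemma~\ref{l:ons}}

Let $U_t=\|\tilde\theta^t-\theta^\star\|^2_{H_{t-1}}$, so that $U_1\le1$. Expanding the update and applying Lemma~\ref{l:proj},
\[U_{t+1}=\|\theta^t-\theta^\star\|_{H_{t-1}}^2+r_t^2-2r_t+\|g^t\|^2_{H_t^{-1}}\le U_t+r_t^2-2r_t+\|g^t\|^2_{H_t^{-1}} .\]
The matrix determinant lemma gives
\[\|g^t\|^2_{H_t^{-1}}=1-\frac{\det H_{t-1}}{\det H_t}\le\min\Big\{1,\ \ln\frac{\det H_t}{\det H_{t-1}}\Big\}.\]
With \eqref{e:small} we get $U_{t+1}\le U_t+4$, which proves the second claim. Summing over $t$ and using $U_{T+1}\ge0$,
\[\sum_{t=1}^T\Big(r_t-\frac{r_t^2}2\Big)\le\frac12+\frac12\ln\det H_T\le\frac12+\frac k2\ln(1+dR^2T)\le\frac12+k\ln(\sqrt2\,dRT)\le L-\frac12 .\]
The last step uses $\ln(3/\sqrt2)+\ln2>1$. \qed

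\subsection{Proof of Lemma~\ref{l:mgf}}

We drop the index $t$ and condition on $\mathcal G_t$ throughout. Then $u$ is fixed. Since $r^2\le3(\xi^2+u^2+\zeta^2)$, the bounds \eqref{e:small} give
\begin{equation}\label{e:split}
-r+\frac{r^2}2\le\Big(-\xi+\frac32\xi^2\Big)+\Big(-u+\frac32u^2\Big)+\frac1{2T}.
\end{equation}

\emph{The first bracket.} We have $\E\hat\ell=M_\pi^{-1}\E[aa^\top]\ell=\ell$, so $\E\xi=\eta\ip{\ell}{y-\phi(z)}$. Since $|c|\le1$, condition (C2) gives
\[\E\xi^2\le\eta^2\|y-\phi(z)\|^2_{M_\pi^{-1}}\le2\eta^2(B^\star+B).\]
Let $w=-\xi+\frac32\xi^2$. Then $|w|\le\frac{11}8|\xi|\le1$, and hence $\exp(w)\le1+w+w^2\le1-\xi+\frac72\xi^2$. Therefore
\begin{equation}\label{e:first}
\ln\E\exp(w)\le-\eta\ip{\ell}{y-\phi(z)}+7\eta^2(B^\star+B).
\end{equation}

\emph{The second bracket.} By \eqref{e:range},
\[\tfrac32u^2\le150\eta^4\big((B^\star)^2+B^2\big)\le3\eta^2(B^\star+B).\]
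Thus
\begin{equation}\label{e:second}
-u+\tfrac32u^2\le-7\eta^2B^\star+13\eta^2B .
\end{equation}

When \eqref{e:first} and \eqref{e:second} are combined through \eqref{e:split}, the terms in $B^\star$ cancel. This leaves
\[\ln\E\exp\big(\eta\ip{\ell}{y-\phi(z)}-r+r^2/2\big)\le20\eta^2B+\frac1{2T}.\]
Finally $(1-\mu)B\le\ip{b}{x}\le\kappa$, because $\ip{b}{x^\circ}\ge0$. So $B\le2\kappa$. \qed

\subsection{Proof of Lemma~\ref{l:orbit}}

By (C1) and $x^t-y^t=\mu(x^\circ-y^t)$,
\[\E\big[\ip{\ell^t}{a^t-y^t}\,\big|\,\mathcal G_t\big]\le3\mu+2\mu=5\mu .\]

Now condition on $\mathcal F_t$. Steps 5--7 do not depend on $J$. We may therefore generate the whole orbit $z_0,\dots,z_N$ first and draw $J$ independently afterwards. The function $f(z)=\ip{\ell^t}{\phi(z)}$ is fixed and takes values in $[-1,1]$. Hence
\[\E\big[f(z^t)-f(a^t)\,\big|\,\mathcal F_t\big]=\frac1N\sum_{j=1}^N\E\big[f(z_{j-1})-f(z_j)\,\big|\,\mathcal F_t\big]=\frac{\E[f(z_0)-f(z_N)\mid\mathcal F_t]}N\le\frac2N .\]

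So the $t$-th summand of $(\mathrm B)+(\mathrm C)$ lies in $[-4,4]$ and has mean at most $5\mu+2/N$ given $\mathcal F_t$. By the Azuma--Hoeffding inequality, the sum exceeds $5\mu T+2T/N+\sqrt{32TL}$ with probability at most $\exp(-L)$. \qed

\section{Proofs for Section~\ref{s:lower}}

\subsection{Proof of Lemma~\ref{l:label}}

Call a round \emph{$p$-correct} if its label $i$ and its phase index $j$ agree in the first $p$ coordinates. Let $O_p$ be the expected number of rounds that are not $p$-correct, so $O_0=0$. A $(p-1)$-correct round is \emph{early} if $i_p>j_p$ and \emph{late} if $i_p<j_p$. Write $\mathrm{Early}_p$ and $\mathrm{Late}_p$ for the expected numbers of such rounds. Then
\[O_p=O_{p-1}+\mathrm{Early}_p+\mathrm{Late}_p .\]

\emph{Late rounds.} Consider the deviation that sets $i_p$ to $n+1$. It gains $(\frac12-\gamma_p)/q$ in each late round, and at least $-\gamma_p/q$ in any round. Hence
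\[\Big(\frac12-\gamma_p\Big)\mathrm{Late}_p\le q\rho+\gamma_pT\le2\gamma_pT,\qquad\text{so}\qquad\mathrm{Late}_p\le5\gamma_pT .\]

\emph{Early rounds.} Fix $w\in[n]^{p-1}$ and $v\in[n]$. Consider the deviation that changes $i_p$ to $v$ whenever $(i_1,\dots,i_{p-1})=w$ and $i_p>v$. Count its gain up to the end of the last phase whose index begins with $(w,v)$. Take a counted round in which it acts.
\begin{itemize}
\item If the round is $(p-1)$-correct, its phase index begins with $w$ and has $j_p\le v$. The gain is $0$ if $j_p<v$, and $\gamma_p/q$ if $j_p=v$.
\item If the round is not $(p-1)$-correct, the gain is at least $-1/(2q)$.
\end{itemize}
Sum over the $n^p$ pairs $(w,v)$. Each early round contributes $\gamma_p/q$ exactly once. Each round that is not $(p-1)$-correct is affected by at most $n$ pairs. Therefore
\[\gamma_p\,\mathrm{Early}_p-\frac n2O_{p-1}\le qn^p\rho\le\gamma_1^2T\le\gamma_p^2T .\]

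Together these bounds give
\[O_p\le\Big(1+\frac n{2\gamma_p}\Big)O_{p-1}+6\gamma_pT .\]
We claim that $O_p\le16\gamma_pT$. For $p=1$ this follows from $O_0=0$. For $p\ge2$, induction gives $O_{p-1}\le16\gamma_p^2T/n$, and so $O_p\le(16\gamma_p+8+6)\gamma_pT\le16\gamma_pT$. In particular $O_q\le T/8$. \qed

\subsection{Proof of Lemma~\ref{l:sign}}

The function $\sqrt\nu$, extended by zero, is absolutely continuous on $\R$, and $\int((\sqrt\nu)')^2=4\pi^2$. The Hellinger affinity between $\nu$ and its shift by $h$ is therefore
\[\int\sqrt{\nu(w)\nu(w+h)}\,dw=1-\frac12\int\big(\sqrt{\nu(w+h)}-\sqrt{\nu(w)}\big)^2dw\ge1-2\pi^2h^2 .\]

Fix $l\in[n]$. Condition on the learner's random seed and on all signs other than $\sigma^j_l$. Let $P_+$ and $P_-$ be the laws of the observations before round $t$ when $\sigma_l^j=+1$ and $\sigma_l^j=-1$.

Given the same past observations, the learner plays the same point under both laws. The next observation then has the same law before phase $j$. During phase $j$, its two laws are shifts of $\nu$ that differ by at most $2\Delta$. Integrating out the observations from last to first shows that the affinity $\mathrm{Aff}$ of $P_+$ and $P_-$ satisfies
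\[\mathrm{Aff}\ge(1-8\pi^2\Delta^2)^\tau\ge1-8\pi^2\Delta^2\tau .\]
Consequently
\[\mathrm{TV}(P_+,P_-)\le\sqrt{2(1-\mathrm{Aff})}\le4\pi\Delta\sqrt\tau=\frac{4\pi}{51}<\frac14 .\]
It follows that $\E[\sigma^j_ls^t_l]=\frac12(\E_+s_l^t-\E_-s_l^t)\ge-\frac14$. Removing the conditioning and summing over $l$ proves the lemma. \qed

\end{document}
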